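\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\E}{\mathbb{E}}

\title{Stepwise Directional Inference under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directional inference is the problem of reporting the signs of $m$ parameters while controlling the probability of any false claim. Holm's procedure controls false rejections under arbitrary dependence, but this guarantee does not cover signs. The standard dependence-free remedy tests at one-sided level $\alpha/(m+r)$ when $r$ hypotheses remain, which gains less than a factor of two over Bonferroni. We show that for z-tests, t-tests, and tests in symmetric log-concave location models, the level
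\[
\frac{\alpha}{2r+\min\{m-r,\ 8+\log(m-r)\}}
\]
is valid under \emph{arbitrary} dependence. Holm's level is $\alpha/(2r)$, so the penalty for reporting signs falls from linear to logarithmic in the number of rejections. The logarithm is necessary, and its leading constant is optimal at the last step. We also determine how badly Holm's own procedure can fail: its worst-case error inflation is asymptotic to $\sqrt{(\log m)/2}$, and with normal marginals its worst error over all $m$ is of order $\alpha\sqrt{\log(1/\alpha)/\log\log(1/\alpha)}$. For tests in a fixed sequence we find the exact worst-case error, which shows that the levels need only be square-summable. The proofs adapt the comparison argument behind locally simultaneous inference.
\end{abstract}

\section{Introduction}

A study that rejects the hypothesis $\theta_j=0$ nearly always goes on to say whether $\theta_j$ is positive or negative. The claim is false if $\theta_j$ is zero or has the other sign. With $m$ parameters, the natural requirement is that the probability of any false claim, known as the \emph{mixed directional familywise error rate}, be at most $\alpha$.

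The Bonferroni correction meets this requirement under any dependence, using the one-sided level $\alpha/(2m)$. Holm's procedure \cite{holm} raises the level to $\alpha/(2r)$ when $r$ hypotheses remain unrejected. Its usual proof says nothing about signs. The difficulty is that rejecting a hypothesis with the correct sign removes it from the count, although the opposite claim about it was a possible error. Counting all of these possible errors gives the level $\alpha/(m+r)$, which is always valid but gives up most of Holm's advantage.

Shaffer \cite{shaffer} proved that Holm's procedure controls directional errors for independent statistics with suitable marginals. What can be done under dependence has been a standing question since then \cite{finner,guo,grandhi}. We settle the version in which the dependence is unrestricted. If each test is a standard one, such as a z-test or a t-test, how much of Holm's advantage survives? The answer is that the $m-r$ rejected hypotheses must be counted, but only as about $\log(m-r)$ one-sided hypotheses in total.

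Our main idea comes from the locally simultaneous inference of Zrnic and Fithian \cite{lsi}. They justify a data-dependent multiplicity correction by comparing it with a correction over a \emph{fixed} set of plausible targets, determined by the true distribution. Part of the error budget pays for the event that the data-dependent correction is the smaller of the two. In our problem, the plausible sign errors belong to the weak effects. Weak effects are rarely rejected, so they usually remain in the count $r$ and are corrected for automatically. Strong effects leave the count, but they rarely have the wrong sign.

We change the argument of \cite{lsi} in two ways. First, a step-down level depends only on the \emph{number} of remaining hypotheses, so it suffices that enough of the weak effects remain. Second, the split of the error budget appears only in the proof, so it can depend on the true distribution and need not be specified by the analyst.

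A two-dimensional example shows that some penalty is needed. Let $\alpha=0.05$, so that Holm's cutoffs are $2.241$ and then $1.960$. Let $T_1\sim N(0,1)$ and $T_2\sim N(0.597,1)$. Up to rounding, the events $\{|T_1|\ge1.960\}$ and $\{T_2\ge2.241\}$ both have probability $0.05$, and we may couple the statistics so that they coincide. On this event the true null is rejected. On the disjoint event $\{T_2\le-2.241\}$ the wrong sign is reported. The total error is about $0.052$. We will see that with many hypotheses the ratio of the error to $\alpha$ is unbounded.

\subsection{Related work}

Existing guarantees either restrict the dependence or make almost no use of the marginal distributions.

\paragraph{Approaches that restrict dependence.}
Shaffer's theorem was extended to step-up and closed tests by Liu \cite{liu} and Finner \cite{finner}. These results assume independence or special structure such as conditional independence; see also \cite{sarkar,guo}. Shaffer also gave a counterexample with independent Cauchy statistics, so some condition on the marginals is needed. Westfall et al.~\cite{westfall} study directional error rates of closed tests. Heller and Solari \cite{heller} obtain simultaneous bounds on the numbers of positive and negative parameters under independence. Grandhi et al.~\cite{grandhi} record the behavior of Holm's procedure under dependence as an open problem.

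\paragraph{Dependence-free approaches.}
Holm's procedure applied to the $2m$ one-sided hypotheses has levels $\alpha/(m+r)$. Bauer et al.~\cite{bauer} showed that little more is possible without further distributional assumptions; see the review in \cite{heller}. To our knowledge this remains the benchmark under arbitrary dependence, even for z-tests and t-tests. For hypotheses tested in a fixed order, Grandhi et al.~\cite{grandhi} give the two-sided levels $\alpha/2^{j-1}$, or the common level $2\alpha/(m+1)$. They show that the former cannot be increased in their model. We add one condition on the marginals, satisfied by the usual tests, and none on the joint distribution.

\paragraph{Other related work.}
Spending part of an error budget to localize a nuisance parameter goes back at least to Berger and Boos \cite{berger}; see also \cite{rsw}. Zrnic and Fithian \cite{lsi} note that their method has implications for testing, but they do not consider stepwise procedures or sign errors. Their later work on the winner's curse \cite{zoom} also uses union bounds that depend on the parameter. The shape of a conservative p-value's distribution is exploited for one-sided testing in \cite{zhao,ellis}. Bounding a count of rejections by Markov's inequality is a familiar device \cite{lr}.

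\section{Local correction for sign errors: general theory}

We begin with the model and the condition on the marginals. We then prove a validity criterion for arbitrary step-down levels and derive our procedure from it.

\subsection{Preliminaries}

For each $j\in[m]$ we observe one-sided p-values $p_j^+$ and $p_j^-=1-p_j^+$. A small $p_j^+$ is evidence that $\theta_j>0$, and a small $p_j^-$ is evidence that $\theta_j<0$. We call $j$ \emph{null} if $\theta_j=0$; in that case both p-values are uniform. Let $m_0$ be the number of nulls. Throughout, $\alpha\in(0,1/2)$ and $H_k=\sum_{i=1}^k1/i$.

A \emph{step-down procedure} is specified by levels $1/2>a_1\ge\dots\ge a_m>0$, where $a_r$ is used when $r$ hypotheses remain. Sort the values $q_j=\min\{p_j^+,p_j^-\}$ in increasing order, and reject the $i$-th as long as $q_{(i)}\le a_{m-i+1}$. Each rejection is reported with the sign of its smaller p-value. We write $\Err$ for the probability of at least one false claim.

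For a non-null $j$, the \emph{right} p-value is the one corresponding to the sign of $\theta_j$, and the other is the \emph{wrong} p-value. For a null $j$, both are wrong. For non-null $j$, let
\[
F_j(a)=P\{\text{right p-value}\le a\},\qquad G_j(a)=P\{\text{wrong p-value}\le a\}.
\]
Our only assumption says that a gain in one tail is matched by a loss in the other.

\begin{assumption}\label{ass}
For every non-null $j$, the function $G_j$ is continuous, and for all $0<a\le b\le1/2$:
\begin{enumerate}
\item[(i)] $G_j(a)/a\le G_j(b)/b\le1$;
\item[(ii)] if $F_j(a)\ge b$, then $F_j(a)\,G_j(b)\le ab$.
\end{enumerate}
\end{assumption}

\begin{example}[Location models]
Let $T_j=\theta_j+\varepsilon_j$, where $\varepsilon_j$ has a positive, symmetric, log-concave density. This includes normal, logistic, and Laplace errors. Let $\psi$ be the survival function of $\varepsilon_j$, put $p_j^\pm=\psi(\pm T_j)$, and let $z_a=\psi^{-1}(a)$. With $\theta=|\theta_j|$,
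\[
F_j(a)=\psi(z_a-\theta),\qquad G_j(b)=\psi(z_b+\theta).
\]
Since $\log\psi$ is concave, its decrease over an interval of length $\theta$ grows as the interval moves to the right. This gives (i). If $F_j(a)\ge b$, then $z_a-\theta\le z_b$. Comparing the intervals $[z_a-\theta,z_a]$ and $[z_b,z_b+\theta]$ gives $F_j(a)/a\le b/G_j(b)$, which is (ii).
\end{example}

\begin{example}[Student's t-test]\label{ex:t}
Assumption \ref{ass} holds for t-tests with any number of degrees of freedom; see Appendix \ref{app:t}. Each test may use its own sample and its own variance estimate.
\end{example}

We call a procedure \emph{valid} if $\Err\le\alpha$ for every joint distribution with marginals in the class under consideration.

\subsection{General construction}

Define
\[
\Omega(a)=2m_0a+\sum_{j\text{ non-null}}G_j(a).
\]
This is the union bound for the event that some wrong p-value is at most $a$. If we knew the marginals, we would test at the level $b$ that solves $\Omega(b)=\alpha$. The following lemma compares a step-down procedure with a fixed level. In it, $S$ plays the role of the plausible set.

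\begin{lemma}\label{lem:local}
Every step-down procedure satisfies $\Err\le\Omega(a_{\max\{m_0,1\}})$. Moreover, for every $r\in\{m_0+1,\dots,m\}$ and every fixed set $S$ of at least $r-m_0$ non-nulls,
\begin{equation}\label{eq:local}
\Err\le\Omega(a_r)+\frac{\sum_{j\in S}F_j(a_r)}{|S|-(r-m_0)+1}.
\end{equation}
\end{lemma}

\begin{proof}
At the first false claim, all nulls are still unrejected, so the level in use is at most $a_{\max\{m_0,1\}}$. This proves the first bound.

For the second, suppose that every wrong p-value exceeds $a_r$ and that at least $r-m_0$ members of $S$ have a right p-value above $a_r$. Then at least $r$ of the $q_j$ exceed $a_r$. If the procedure reaches the smallest of these, it uses a level at most $a_r$ and stops. Every rejection therefore has $q_j\le a_r$, and so is made through a right p-value.

The first supposition fails with probability at most $\Omega(a_r)$. The second fails only if at least $|S|-(r-m_0)+1$ members of $S$ have a right p-value at most $a_r$. Markov's inequality gives the last term of \eqref{eq:local}.
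\end{proof}

It remains to show that some choice of $r$ and $S$ is good, whatever the marginals are. The next theorem reduces this to a condition on the levels alone.

\begin{theorem}\label{thm:general}
Fix $\beta\in(0,1)$, put $D_r=\beta/a_r$, and suppose $D_1\ge1$. Suppose that every $y>D_1$ satisfies at least one of
\begin{align}
y&>m+\#\{r:D_r<y\},\label{eq:A}\\
y-1&>\sum_{r=1}^m\frac{2}{\max\{1,\ (1-1/y)(D_r-y)\}}.\label{eq:B}
\end{align}
Then, under Assumption \ref{ass} and arbitrary dependence, $\Err\le\beta$.
\end{theorem}

\begin{proof}
Suppose $\Err>\beta$. We construct a $y>D_1$ that violates both conditions.

By Lemma \ref{lem:local} and continuity, there is $b<a_{\max\{m_0,1\}}$ with $\Omega(b)=\beta$. For non-null $j$ let $v_j=b/G_j(b)\in[1,\infty]$, and put
\[
W=\sum_j\frac1{v_j},\qquad y=\frac\beta b=2m_0+W,\qquad \rho=1-\frac1y.
\]
Then $y>D_{\max\{m_0,1\}}\ge D_1$, so $\rho>0$ and $m_0\le\#\{r:D_r<y\}$. Since $W\le m-m_0$, we have $y\le m+m_0$, and \eqref{eq:A} fails.

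Next, fix any $r$ with $D_r>y$, so that $r>m_0$ and $a_r<b$. Assumption \ref{ass}(i) gives $\Omega(a_r)\le ya_r$. The budget left for the second term of \eqref{eq:local} is thus at least
\[
K=\beta-ya_r=a_r(D_r-y)>0.
\]
Take $S=\{j\text{ non-null}:F_j(a_r)<K\}$. We claim that
\begin{equation}\label{eq:count}
\sum_{j\text{ non-null}}\Big(1-\frac{F_j(a_r)}K\Big)_+=|S|-\frac1K\sum_{j\in S}F_j(a_r)\le r-m_0-1.
\end{equation}
This is immediate if $|S|<r-m_0$. Otherwise it follows from \eqref{eq:local} and $\Err>\beta$.

By Assumption \ref{ass}(ii),
\[
F_j(a_r)\le\max\{b,v_ja_r\}\le b+(v_j-1)a_r.
\]
Substituting $b=a_rD_r/y$ gives $F_j(a_r)/K\le1/y+v_j/(D_r-y)$. Define
\[
\kappa_r=\rho(D_r-y),\qquad N(\kappa)=\sum_{j\text{ non-null}}\Big(1-\frac{v_j}\kappa\Big)_+.
\]
Then \eqref{eq:count} implies $\rho N(\kappa_r)\le r-m_0-1$ whenever $\kappa_r>0$. Consequently, for all $\kappa\ge1$,
\begin{equation}\label{eq:N}
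\rho N(\kappa)\le\#\{r>m_0:\kappa_r<\kappa\}.
\end{equation}
Indeed, if some $\kappa_r\ge\kappa$, take the smallest such $r$ and use that $N$ is nondecreasing. If there is none, use $N\le m-m_0$.

Finally, $1/v=\int_1^\infty2(1-v/\kappa)_+\,\kappa^{-2}\,d\kappa$ for every $v\ge1$. Integrating \eqref{eq:N} against $2\kappa^{-2}d\kappa$ therefore gives
\[
W-1\le\rho W\le\sum_{r>m_0}\frac2{\max\{1,\kappa_r\}},
\]
where the first inequality uses $W\le y$. For $r\le m_0$ we have $\kappa_r<0$, so each corresponding term in \eqref{eq:B} equals $2$. Adding $2m_0$ to both sides shows that \eqref{eq:B} fails.
\end{proof}

Intuitively, $y$ is the effective number of possible false claims. If the procedure could pass the level $\beta/y$ too often, then few effects would be weak. The $j$-th weakest would contribute only about $1/j$ to $y$, and summing these contributions produces a logarithm.

The levels $\alpha/(m+r)$ satisfy \eqref{eq:A} for every $y>D_1$. Using \eqref{eq:B} as well improves on them at no cost to any step. This parallels the refined correction of \cite{lsi}, which is capped by the fully simultaneous one.

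\begin{theorem}\label{thm:main}
Let $\ell(0)=0$ and $\ell(k)=\min\{k,8+\log k\}$ for $k\ge1$. Under Assumption \ref{ass} and arbitrary dependence, the step-down procedure with levels
\[
a_r=\frac{\alpha}{2r+\ell(m-r)}
\]
satisfies $\Err\le\alpha$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:general} with $\beta=\alpha$. The sequence $D_r=2r+\ell(m-r)$ is concave, has increments in $[1,2]$, and ends at $D_m=2m$.

Fix $y>D_1$ and suppose that \eqref{eq:A} fails. Put $r_0=\#\{r:D_r<y\}\ge1$ and $k=m-r_0$. Then
\[
2r_0+\ell(k)<y\le2r_0+k.
\]
Hence $\ell(k)<k$, which forces $k\ge11$ and $\ell(k)=8+\log k$.

Let $A=10+\log k$. We have $y>A$ and $y\le D_{r_0+1}\le2r_0+A$. Thus
\[
D_m-y\ge\max\{k,\,2k-A\}\ge\frac{2k^2}{k+A},
\]
where the last step uses the first entry of the maximum if $A\ge k$ and the second otherwise. By concavity and $D_{r_0+1}\ge y$,
\[
D_{r_0+1+i}-y\ge\frac{i}{k-1}(D_m-y)\ge\frac{2i}{1+A/k},\qquad 1\le i\le k-1.
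\]
The sum in \eqref{eq:B} is therefore at most
\[
2(r_0+1)+\Big(1+\frac1{A-1}\Big)\Big(1+\frac Ak\Big)H_{k-1}.
\]
Now $H_{k-1}\le\log k+0.58$. The quantity $(A/k)(\log k+0.58)$ decreases for $k\ge11$ and is below $3.4$ at $k=11$. So $(1+A/k)H_{k-1}\le\log k+4$. Since $A-1=\log k+9$, the sum is less than
\[
2r_0+7+\log k=D_{r_0}-1<y-1.\qedhere
\]
\end{proof}

The procedure makes every claim that the levels $\alpha/(m+r)$ make. Its levels are strictly larger once eleven hypotheses have been rejected.

\section{The price of arbitrary dependence}

We now show that the logarithm cannot be removed, and we quantify the failure of Holm's procedure. The proofs for this section and the next are in Appendix \ref{app}.

\subsection{General marginals}

Call $\ell_r=\alpha/a_r-2r$ the \emph{penalty} at step $r$. It is zero for Holm's procedure, $2(m-r)$ for Bonferroni, $m-r$ for the one-sided benchmark, and $\ell(m-r)$ in Theorem \ref{thm:main}. All four are nonincreasing in $r$.

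\begin{theorem}\label{thm:converse}
Consider the Laplace location model under arbitrary dependence.
\begin{enumerate}
\item[(a)] Suppose that $\ell_r\le L$ for all $r\ge2$, where $L\ge0$, and let $\Lambda=\log(1+m/(L+4))$. If $a_1\Lambda\ge\alpha$, then some distribution has $\Err\ge\min\{1/2,\sqrt{\alpha a_1\Lambda}\}$. In particular, validity requires $\alpha/a_1\ge\Lambda$.
\item[(b)] Suppose that $\ell_r$ is nonincreasing in $r$. Then validity requires $\ell_r\ge\frac12H_{m-r+1}-2$ for every $r$.
\end{enumerate}
For normal marginals, fix $m$ and the penalties and let $\alpha\to0$. Then the bound in (a) holds up to a factor $1-o(1)$, and a procedure violating either necessary condition is invalid for all small enough $\alpha$.
\end{theorem}

By (b), the penalty in Theorem \ref{thm:main} is optimal at every step among nonincreasing penalties, up to a factor of two and an additive constant. By (a), a valid procedure whose penalties are $m^{o(1)}$ must have $\alpha/a_1\ge(1-o(1))\log m$. Theorem \ref{thm:main} attains this. The lower bounds also apply to any procedure that makes all the claims of the step-down procedure in question.

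\begin{corollary}\label{cor:holm}
Under Assumption \ref{ass} and arbitrary dependence, Holm's procedure satisfies
\[
\Err\le\alpha\big(\sqrt{H_m/2}+5/2\big).
\]
For $m\ge26$, some distribution with Laplace marginals has
\[
\Err\ge\min\Big\{\tfrac12,\ \alpha\sqrt{\tfrac12\log(1+m/4)}\Big\}.
\]
Consequently, the supremum of $\Err/\alpha$ over $\alpha$ and over distributions satisfying Assumption \ref{ass} is asymptotic to $\sqrt{(\log m)/2}$. The same holds if the marginals are required to be normal.
\end{corollary}

\subsection{Normal marginals}

With normal marginals, the lower bounds above require $\alpha$ to be small relative to $m$. At a given $\alpha$, the inflation eventually stops growing with $m$.

\begin{theorem}\label{thm:normal}
Let $M(\alpha)$ be the supremum of the error of Holm's procedure over all $m$, all $\theta\in\mathbb R^m$, and all joint distributions with marginals $T_j\sim N(\theta_j,1)$. As $\alpha\to0$,
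\[
M(\alpha)=\Theta\left(\alpha\sqrt{\frac{\log(1/\alpha)}{\log\log(1/\alpha)}}\right).
\]
\end{theorem}

For z-tests, Holm's procedure can thus be repaired by a reduction of its nominal level that does not depend on $m$. No constant-factor reduction works at all levels.

\section{Testing in a fixed sequence}

We next consider hypotheses that are ordered in advance, as is common in clinical trials. The \emph{fixed-sequence procedure} rejects hypothesis $j$ if all earlier ones were rejected and $q_j\le a_j$. In this section $a_j\in(0,1/2)$ is indexed by position and need not be monotone. Here the worst case can be computed exactly.

\begin{theorem}\label{thm:fixed}
Set $e_{m+1}=0$ and, for $j=m,\dots,1$,
\[
x_j=\max\{e_{j+1},a_j\},\qquad e_j=x_j+a_j^2/x_j.
\]
Under Assumption \ref{ass} and arbitrary dependence, the fixed-sequence procedure satisfies $\Err\le e_1$. If $e_1\le1/2$, equality holds for some distribution with Laplace marginals. Moreover,
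\[
2\sum_{j=1}^ma_j^2\le e_1^2\le4\sum_{j=1}^ma_j^2.
\]
\end{theorem}

In terms of the two-sided levels $\alpha_j=2a_j$, the condition $\sum_j\alpha_j^2\le\alpha^2$ is sufficient for validity. Under Assumption \ref{ass}, the geometric levels of \cite{grandhi} can therefore be replaced by levels proportional to $j^{-1/2-\epsilon}$. Their common level $2\alpha/(m+1)$ can be replaced by $\alpha/\sqrt m$, and this order is optimal.

\section{Numerical evaluation}

The table gives the denominators $\alpha/a_r$ for $m=1000$. Smaller values mean more rejections.

\begin{center}
\begin{tabular}{lrrrrr}
\hline
Hypotheses remaining, $r$ & 1000 & 500 & 100 & 10 & 1\\
\hline
Bonferroni & 2000 & 2000 & 2000 & 2000 & 2000\\
Holm on $2m$ one-sided hypotheses & 2000 & 1500 & 1100 & 1010 & 1001\\
Theorem \ref{thm:main} & 2000 & 1014.2 & 214.8 & 34.9 & 16.9\\
Holm (not valid in general) & 2000 & 1000 & 200 & 20 & 2\\
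\hline
\end{tabular}
\end{center}

The new levels are within $8\%$ of Holm's until nine tenths of the hypotheses have been rejected. As with Holm's procedure, the gain over Bonferroni is appreciable only when a sizable fraction of the hypotheses is rejected.

\section{Discussion}

For the usual tests, reporting signs under arbitrary dependence costs a logarithmic number of extra hypotheses. The analysis needs only a trade-off between the two tails of each test, together with a comparison to a fixed correction.

\subsection{Constants}

We chose the constant $8$ to keep the proof of Theorem \ref{thm:main} short. Theorem \ref{thm:general} can be used to certify other sequences for a given $m$. At intermediate steps, a factor of two remains between our upper and lower bounds on the penalty.

\subsection{Structured dependence}

Our lower bounds use specially constructed joint distributions. They make no claim about jointly normal statistics or other restricted forms of dependence. The upper bounds apply in those settings too, but need not be tight there.

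\appendix

\section{Deferred proofs}\label{app}

\subsection{Constructing joint distributions}

Our lower bounds specify which p-values should be small together. An \emph{instruction} $(s,a)$ for index $j$, with $s\in\{+,-\}$ and $a<1/2$, is the requirement $p_j^s\le a$. The next lemma is an application of the distributional transform \cite{rusch}.

\begin{lemma}\label{lem:couple}
Fix continuous marginal laws for the $p_j^+$. Suppose that a random scheme gives each index at most one instruction, from a finite list, and that for all $j$, $s$, and $a<1/2$,
\[
P\{j\text{ receives sign }s\text{ and a level at most }a\}\le P\{p_j^s\le a\}.
\]
Then there is a joint distribution with these marginals in which all instructions are obeyed almost surely.
\end{lemma}

\begin{proof}
Encode $(+,a)$, no instruction, and $(-,a)$ by $Y_j=a$, $1/2$, and $1-a$, respectively. Given $Y_j=y$, draw $U_j$ uniformly between $P\{Y_j<y\}$ and $P\{Y_j\le y\}$. Then $U_j$ is uniform on $(0,1)$. Let $p_j^+$ be the $U_j$-quantile of its prescribed law. If $Y_j=a<1/2$, then $U_j\le P\{Y_j\le a\}\le P\{p_j^+\le a\}$, so $p_j^+\le a$. The other sign is symmetric.
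\end{proof}

We will also use the following property of step-down procedures:
\begin{quote}
$(*)$ If $q_J\le a_t$, and there are distinct indices $j_{t+1},\dots,j_m$ other than $J$ with $q_{j_s}\le a_s$ for each $s$, then $J$ is rejected.
\end{quote}
Indeed, these indices and $J$ ensure that the first $m-t+1$ steps are passed. Every later level is at least $a_t\ge q_J$, so the procedure cannot stop before rejecting $J$.

In the Laplace model, with density $e^{-|x|}/2$, an effect $\theta_j=\log u_j>0$ has
\begin{equation}\label{eq:laplace}
F_j(a)\ge\min\{u_ja,1/2\},\qquad G_j(a)=a/u_j,\qquad a\le1/2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:converse}}

\paragraph{Part (a).}
Let $K=\min\{1/2,\sqrt{\alpha a_1\Lambda}\}\ge\alpha$, and take $u_j=(K/\alpha)(j+L+3)$ for $j\in[m]$. Then
\[
W:=\sum_j\frac1{u_j}\ge\frac{\alpha\Lambda}K\ge\frac K{a_1}.
\]

Build a random permutation $\sigma$ as follows. For $t=1,\dots,m$, assign the value $t$ to a uniformly chosen unassigned index in $\{1,\dots,\min(2t,m)\}$. Index $j$ is eligible from step $h=\lceil j/2\rceil$ onward. At step $t$ there are at most $t+1$ eligible unassigned indices. Hence, for $t\ge h$,
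\[
P\{\sigma(j)\ge t\}\le\prod_{s=h}^{t-1}\frac s{s+1}=\frac ht.
\]

With probability $1-K$, give no instructions. Otherwise choose $J$ with probability proportional to $1/u_J$ and give it $(-,a_1)$. Give each $j\ne J$ the instruction $(+,\alpha/(2\sigma(j)+2+L))$, where $\sigma$ is drawn independently.

We check the hypothesis of Lemma \ref{lem:couple} using \eqref{eq:laplace}. Index $j$ receives a negative sign with probability $K/(u_jW)\le a_1/u_j$. It receives a positive sign and a level at most $\alpha/(2t+2+L)$ with probability at most
\[
K\min\{1,h/t\}\le K\,\frac{j+L+3}{2t+2+L}=u_j\,\frac{\alpha}{2t+2+L},
\]
and this probability is also at most $1/2$.

Order the indices $j\ne J$ by $\sigma(j)$. For $t=2,\dots,m$, the $(t-1)$-th has level at most $\alpha/(2t+L)\le a_t$. By $(*)$, $J$ is rejected with the wrong sign. Thus $\Err\ge K$. If $a_1\Lambda>\alpha$, then $K>\alpha$ and the procedure is invalid.

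\paragraph{Part (b).}
Write $D_s=\alpha/a_s$. The hypothesis gives $D_s-D_r\le2(s-r)$ for $s\ge r$. Suppose that $D_r<2(r-1)+\frac12H_{m-r+1}$. Choose $\lambda>1$ so close to one that $\lambda\alpha\le1/2$ and
\[
\lambda D_r\le\omega:=2(r-1)+\frac{H_{m-r+1}}{2\lambda}.
\]
Let the indices $1,\dots,r-1$ be null, and take $u_j=2\lambda(j-r+1)$ for $j\ge r$. Give each null p-value weight $1$, and give the wrong p-value of $j\ge r$ weight $1/u_j$. The weights sum to $\omega$.

With probability $1-\lambda\alpha$, give no instructions. Otherwise choose a wrong p-value in proportion to its weight, and call its index $J$. Independently choose $t\in\{r,\dots,m\}$ with $P\{t\ge s\}=a_s/a_r$. Instruct the chosen p-value to be at most $a_t$. If $t<m$, give each $j\in\{t,\dots,m\}\setminus\{J\}$ the instruction $(+,a_{\min\{j+1,m\}})$.

A wrong p-value of weight $w$ receives a level at most $a_s$ with probability
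\[
\lambda\alpha\cdot\frac w\omega\cdot\frac{a_s}{a_r}\le wa_s.
\]
For $j\ge r$ and $s=\min\{j+1,m\}$, index $j$ receives a positive sign with probability at most
\[
\lambda\alpha(1-a_s/a_r)=\lambda a_s(D_s-D_r)\le u_ja_s,
\]
and this probability is also at most $1/2$. So Lemma \ref{lem:couple} applies.

The instructed indices in $\{t,\dots,m\}\setminus\{J\}$ supply the levels $a_{t+1},\dots,a_m$ required by $(*)$. Hence $\Err\ge\lambda\alpha>\alpha$.

\paragraph{Normal marginals.}
Use the same $u_j$, and set $\theta_j=(\log u_j)/z_\alpha$. Both constructions involve finitely many levels, each a fixed multiple of $\alpha$ once $\alpha$ is small. At these levels, the tail expansion $\psi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$ gives $F_j(a)/a\to u_j$ and $G_j(a)/a\to1/u_j$. Multiplying the probability of giving instructions by a suitable factor $1-o(1)$ restores the hypothesis of Lemma \ref{lem:couple}.\qed

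\subsection{Proof of Corollary \ref{cor:holm}}

Let $K=\sqrt{H_m/2}+5/2$. We may assume that $\beta=K\alpha<1$. In Theorem \ref{thm:general} we then have $D_r=2Kr$. Fix $y>2K$ and put $r_0=\lfloor y/(2K)\rfloor\ge1$.

The first $r_0+1$ terms of \eqref{eq:B} total at most $4r_0\le2y/K$. For $r=r_0+1+i$ we have $D_r-y\ge2Ki$, and $1-1/y\ge1-1/(2K)$. The remaining terms therefore total at most $H_m/(K-1/2)$. Condition \eqref{eq:B} holds because
\[
y(1-2/K)-1>2K-5=\frac{H_m}{\sqrt{H_m/2}}\ge\frac{H_m}{K-1/2}.
\]
The lower bounds follow from Theorem \ref{thm:converse}(a) with $L=0$ and $a_1=\alpha/2$, since $\log(1+m/4)\ge2$ for $m\ge26$.\qed

\subsection{Proof of Theorem \ref{thm:normal}}

Let $\psi$ be the normal survival function. For real $t\ge1$, define $c_t$ by $\psi(c_t)=\alpha/(2t)$, and write $c=c_1$, so that $c^2\sim2\log(1/\alpha)$. For a constant $\kappa>0$, put
\[
K=\frac{\kappa c}{\sqrt{\log c}},\qquad x=K\alpha,\qquad \delta=c-z_x,\qquad B=\sum_{i\ge1}\psi(c_i+\delta).
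\]

We first estimate $B$. The normal hazard rate $h$ satisfies $s\le h(s)\le s+1/s$ for $s>0$. Since $\int_{c-\delta}^ch=\log(2K)$, we get $\delta\sim(\log c)/c$ and $\delta c=\log(2K)+o(1)$. The same bounds give $\psi(s+\delta)=\psi(s)e^{-\delta s+o(1)}$ uniformly in $s\ge c$. Compare the decreasing series $\sum_ie^{-\delta c_i}/i$ with its integral, and substitute $s=c_t$, for which $dt/t=h(s)\,ds$. This yields
\begin{equation}\label{eq:Bsum}
B\sim\frac\alpha2\int_c^\infty h(s)e^{-\delta s}\,ds
\sim\frac\alpha2\,e^{-\delta c}\Big(\frac c\delta+\frac1{\delta^2}\Big)
\sim\frac{\alpha c^2}{4K\log c}=\frac x{4\kappa^2}.
\end{equation}

\paragraph{Upper bound.}
Take $\kappa=1$. Sort the non-null magnitudes as $\mu_1\le\dots\le\mu_{m-m_0}$. Let $s$ be the largest index with $\mu_s\le c_{\lceil s/2\rceil}-z_x$, or $s=0$ if there is none. For $j>s$ we have $G_j(a_1)\le\psi(c_{\lceil j/2\rceil}+\delta)$, and these terms sum to at most $2B$. If $s=0$, the first part of Lemma \ref{lem:local} gives $\Err\le\alpha+2B$.

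If $s\ge1$, apply \eqref{eq:local} with $r=m_0+\lceil s/2\rceil$ and $S$ the $s$ weakest effects. We have $\Omega(a_r)\le(2m_0+s)a_r+2B\le\alpha+2B$. Also $F_j(a_r)\le x$ for $j\in S$, and the denominator in \eqref{eq:local} exceeds $s/2$. In both cases, $\Err\le\alpha+2B+2x=O(x)$.

\paragraph{Lower bound.}
Take $\kappa=1/3$. The first term of $B$ is at most $\alpha=o(x)$. By \eqref{eq:Bsum}, for small $\alpha$ there is therefore an $m$ with $\sum_{j=1}^m\psi(c_{j+1}+\delta)\ge x$. Set $\theta_j=c_{j+1}-z_x>0$. Then
\[
F_j\Big(\frac\alpha{2j+2}\Big)=x,\qquad G_j(a_1)=\psi(c_{j+1}+\delta).
\]
With probability $x$, choose $J$ in proportion to $G_J(a_1)$, give it $(-,a_1)$, and give every other $j$ the instruction $(+,\alpha/(2j+2))$. Otherwise give no instructions. Lemma \ref{lem:couple} and $(*)$ show that $\Err\ge x$.\qed

\subsection{Proof of Theorem \ref{thm:fixed}}

Let $E_j$ be the event that the procedure makes a false claim when started at position $j$, with $E_{m+1}=\emptyset$. We show $P(E_j)\le e_j$ by backward induction. The function $x\mapsto x+a_j^2/x$ is increasing on $[a_j,\infty)$, so $e_j\ge2a_j$.

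If $j$ is null, then $E_j$ requires rejecting $j$, and $P(E_j)\le2a_j$. Otherwise, write $F=F_j(a_j)$ and $G=G_j(a_j)$. Then
\[
P(E_j)\le G+\min\{F,e_{j+1}\}.
\]
If $F\le a_j$, this is at most $2a_j$. If $F>a_j$, put $x=\min\{F,x_j\}\in[a_j,x_j]$. Assumption \ref{ass}(ii) gives $G\le a_j^2/F\le a_j^2/x$, and so $P(E_j)\le x+a_j^2/x\le e_j$.

For equality, suppose that the coordinates after $j$ have been constructed with $P(E_{j+1})=e_{j+1}$. If $e_{j+1}\le a_j$, make $j$ null, which gives $P(E_j)=2a_j=e_j$. Otherwise take the Laplace effect with $u_j=e_{j+1}/a_j$. Give $j$ the instruction $(+,a_j)$ on $E_{j+1}$, and $(-,a_j)$ on a disjoint event of probability $a_j^2/e_{j+1}$. By \eqref{eq:laplace} and $e_j\le e_1\le1/2$, the construction in Lemma \ref{lem:couple} applies to this coordinate. It gives $P(E_j)\ge e_j$.

Finally, $e_j^2=x_j^2+2a_j^2+a_j^4/x_j^2$ lies between $e_{j+1}^2+2a_j^2$ and $e_{j+1}^2+4a_j^2$. Summing over $j$ completes the proof.\qed

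\subsection{Example \ref{ex:t}}\label{app:t}

Write $T=(Z+\theta)/V$, where $\theta>0$, $Z\sim N(0,1)$, and $\nu V^2\sim\chi^2_\nu$ independently, with $\nu\ge1$. The noncentral t family has monotone likelihood ratio. The wrong p-value thus has a nondecreasing density, so $G$ is convex. This gives (i).

For (ii), let $\psi_\tau$ be the survival function of $Y_\tau=Z-\tau V$, and let $Q_\tau=\psi_\tau^{-1}$. Both $Z$ and $V$ have log-concave densities, so $\psi_\tau$ is log-concave.

We claim that $Q_\tau(a)-Q_\tau(x)$ is nondecreasing in $\tau\ge0$ whenever $a\le x$. This is a case of the dispersive ordering studied in \cite{lewis}, and it has a short direct proof. Differentiating $\psi_\tau(Q_\tau(u))=u$ gives
\[
\partial_\tau Q_\tau(u)=-\E[V\mid Y_\tau=Q_\tau(u)].
\]
The conditional density of $V$ at $v$, given $Y_\tau=y$, depends on $y$ through the factor $e^{-y\tau v}$. The conditional mean is therefore nonincreasing in $y$, which proves the claim.

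Now let $\tau\ge\tau'\ge0$ be the t critical values at levels $a\le b\le1/2$. Then
\[
\psi_\tau(0)=a,\qquad\psi_{\tau'}(0)=b,\qquad F(a)=\psi_\tau(-\theta),\qquad G(b)=\psi_{\tau'}(\theta).
\]
Suppose that $x=F(a)\ge b$. By the claim,
\[
\theta=Q_\tau(a)-Q_\tau(x)\ge Q_{\tau'}(a)-Q_{\tau'}(x).
\]
The interval $[Q_{\tau'}(x),Q_{\tau'}(a)]$ thus has length at most $\theta$, and it starts at or to the left of $Q_{\tau'}(b)=0$. By concavity, $\log\psi_{\tau'}$ decreases over it by no more than it does over $[0,\theta]$. That is, $x/a\le b/G(b)$, which is (ii).\qed

\end{document}
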